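\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Worst-Case Expected-Capacity Loss of\\ Block-Fading Channels under Any Finite Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deadline of $L$ coherent blocks lowers the expected rate of a fading channel below its ergodic capacity. For $L=1$ and $K$ possible power gains, Yoo, Liu, Shamai and Tian showed that the worst-case additive and multiplicative losses are $\log K$ and $K$. This paper treats every $L$. The worst-case multiplicative loss is exactly $K$, whatever the delay. The worst-case additive loss is, up to absolute constant factors and uniformly in $K$ and $L$, equal to $(1+x)\log(1+x)-x\log x$ with $x=K\sqrt{\log(2L)/L}$. In particular, it vanishes if and only if $L/(K^2\log K)\to\infty$. For fixed $K$ it decays as $(\log L)^{3/2}/\sqrt L$, and the leading constant is located within a factor of $3/2$. The lower bounds hold for arbitrary codes and message sets.
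\end{abstract}

\section{Introduction}
Consider a single-antenna fading channel with input $X[t]$ and output
\begin{equation}
Y[t]=\sqrt{G[t]}X[t]+Z[t].
\end{equation}
The input has average power at most one, and the noise samples are independent $\mathcal{CN}(0,1)$ variables. The power gain $G[t]$ stays fixed over \emph{coherent blocks} of $T$ symbols, with $T$ large, and the gains of different blocks are independent draws from a distribution $F_G$. The receiver observes the gains, while the transmitter knows only $F_G$. If a codeword may occupy arbitrarily many blocks, the best reliable rate is the ergodic capacity
\begin{equation}
C_{erg}(F_G)=\E[\log(1+G)].
\end{equation}

Our subject is communication that must end within $L$ blocks. In the broadcast approach \cite{Cov,SS}, each vector of $L$ gains is regarded as one receiver of a broadcast channel and decodes its own subset of the messages. The largest mean decoded rate is the \emph{expected capacity} $C_{exp}(F_G,L)$ \cite{EGL}. For $L=1$ the receivers are ordered by degradation and superposition coding is optimal \cite{Ber,SS}. For $L>1$ there is no such order. Two blocks with two possible gains were studied by Whiting and Yeh \cite{WY} and by Cohen, Steiner and Shamai \cite{CSS}; see also the survey \cite{TSS}. To our knowledge, $C_{exp}(F_G,L)$ remains unknown in general.

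Yoo, Liu, Shamai and Tian \cite{YLST} proposed to measure the cost of the deadline by the gaps
\begin{equation}
A(F_G,L):=C_{erg}(F_G)-C_{exp}(F_G,L),\qquad M(F_G,L):=\frac{C_{erg}(F_G)}{C_{exp}(F_G,L)}.
\end{equation}
Write $A^*(K,L)$ and $M^*(K,L)$ for their suprema over all $F_G$ with $K$ possible gains. The main theorem of \cite{YLST} is that $A^*(K,1)=\log K$ and $M^*(K,1)=K$. Since the blocks can be coded separately, these values are upper bounds for every $L$, and we know of no sharper result on the worst-case gaps for $L>1$. The convergence of $C_{exp}(F_G,L)$ to $C_{erg}(F_G)$ for each fixed $F_G$ does not give one, because the worst distribution depends on $L$. Let
\begin{equation}
\psi(x):=\log(1+x)+x\log(1+1/x).
\end{equation}
We have the following characterization for all delays.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that, for all $K\ge2$ and $L\ge1$, with $x:=K\sqrt{\log(2L)/L}$,
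\begin{equation}
c_1\psi(x)\le A^*(K,L)\le c_2\psi(x).\label{eq:order}
\end{equation}
Moreover,
\begin{equation}
\log\left(1+K/\sqrt L\right)-4\le A^*(K,L)\le\log(1+x)+4\label{eq:add}
\end{equation}
and
\begin{equation}
M^*(K,L)=K.\label{eq:mult}
\end{equation}
\end{theorem}

For a system designer, the theorem carries both good and bad news.
\begin{itemize}
\item The good news is that a delay depending on $K$ alone brings the expected rate within any given distance of the ergodic capacity, however widely the gains are spread. Along any sequence of pairs $(K,L)$, the worst-case additive loss tends to zero \emph{if and only if} $L/(K^2\log K)\to\infty$.
\item The bad news is that shorter delays buy little. With $L=K^{\alpha}$ and $0\le\alpha\le2$, the worst-case additive loss is still $(1-\alpha/2+o(1))\log K$. No finite delay reduces the worst-case multiplicative loss at all.
\end{itemize}

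The bounds on the additive loss should be read as scaling laws. They do not give the exact value that \cite{YLST} obtains at $L=1$, and the constant $c_1$ produced by our proof is very small. For fixed $K$, Theorem~\ref{thm:fixed} below supplies explicit constants that differ by a factor of $3/2$.

Two lines of work outside fading are close to our lower bounds. Kochman, Ordentlich and Polyanskiy \cite{KOP} bound the expected distortion of a length-$n$ source-channel code by testing it on two nearby channels, and we borrow this idea. For their binary problem they obtain a penalty of order at least $n^{-1/2}$, and leave open whether the additional factor $\sqrt{\log n}$ paid by separate coding is necessary. Roozbehani and Polyanskiy \cite{RP} prove that good systematic linear codes cannot degrade gracefully on the erasure channel. To obtain the factor $\sqrt{\log(2L)}$ in \eqref{eq:order} we need a statement of that kind for arbitrary codes on our channel. It is Lemma~\ref{lem:cliff}.

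Sec.~\ref{sec:pf} proves Theorem~\ref{thm:main}, Sec.~\ref{sec:fixed} refines it for a fixed number of gains, and Sec.~\ref{sec:con} lists what remains open. Two technical lemmas are proved in the appendices.

\emph{Note}: Logarithms are natural, and $y^+:=\max(y,0)$. The function $\psi$ is increasing and concave with $\psi(0+)=0$, and $\psi(y)\le1+\log(1+y)$.

\section{Proof of the Main Results}\label{sec:pf}
\subsection{Deficit and Leakage of a Code}\label{sec:leak}
Let the possible gains be $g_1>\cdots>g_K\ge0$, with probabilities $p_k>0$, and put $F_k:=p_1+\cdots+p_k$. A \emph{state} is a vector $\s\in\{g_1,\ldots,g_K\}^L$, and $\G$ is the random state. States are ordered coordinatewise, with maximum $\vee$ and minimum $\wedge$.

\begin{defi}
A \emph{scheme} consists of a finite set $\cB$, rates $R_b>0$ for $b\in\cB$, a set $\cD(\s)\subseteq\cB$ for each state, and a code for each $T$. The code maps independent uniform messages $W=(W_b)_{b\in\cB}$, with $H(W_b)/T\to R_b$, to inputs $X_1,\ldots,X_L\in\mathbb C^T$ with $\sum_i\E\|X_i\|^2\le LT$. In each state $\s$, the messages in $\cD(\s)$ are recovered from the output $Y_\s$ with error probability tending to zero as $T\to\infty$.
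\end{defi}

Write $R(\cU):=\sum_{b\in\cU}R_b$ and $r(\s):=R(\cD(\s))$. The expected capacity is the supremum of $\E[r(\G)]/L$ over all schemes. The sets $\cD(\s)$ need not be nested or symmetric.

All our lower bounds on the gaps use geometric gains
\begin{equation}
g_k=\rho\gamma^{K-k},\qquad \rho>0,\quad\gamma\ge e.\label{eq:geo}
\end{equation}
Fix such gains and a scheme. We pass to a subsequence of $T$ along which the finitely many normalized quantities used below converge. Let $P_i:=\lim\E\|X_i\|^2/T$ and
\[
h(\s,\cU):=\lim\tfrac1TH(W|Y_\s,W_{\cB\setminus\cU}),\qquad h(\s):=h(\s,\cB).
\]
The function $h(\s,\cU)$ is nonincreasing in $\s$ and nondecreasing in $\cU$. Fano's inequality gives
\begin{equation}
h(\s)=h(\s,\cB\setminus\cD(\s)).\label{eq:fano}
\end{equation}
The output of block $i$ at gain $g_k$ is statistically equivalent to the collection of observations $\sqrt{g_l-g_{l+1}}X_i+Z_{i,l}$, $l\ge k$, with independent noises and $g_{K+1}:=0$. These observations and the individual messages are conditionally independent given $W$. The entropy of $W$ given a subset of them is therefore supermodular in the subset, that is,
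\begin{equation}
h(\s,\cU)+h(\s',\cU')\le h(\s\wedge\s',\cU\cup\cU')+h(\s\vee\s',\cU\cap\cU').\label{eq:super}
\end{equation}

The information received in state $\s$ is $I(\s):=R(\cB)-h(\s)$. Since $s_i\ge\rho$,
\begin{equation}
r(\s)\le I(\s)\le\sum_i\log(1+s_iP_i)\le\sum_i\log\big(s_i(P_i+1/\rho)\big)=:C(\s).\label{eq:chain}
\end{equation}

\begin{defi}
The \emph{deficit} of the scheme is $\Delta(\s):=C(\s)-I(\s)$. Its \emph{leakage} is $\Lambda(\s):=I(\s)-r(\s)=R(\cB\setminus\cD(\s))-h(\s)$.
\end{defi}

Both are nonnegative. The deficit counts information that does not arrive, and the leakage counts information that arrives but is not decoded. By concavity, $\E[C(\G)]\le L(C_{erg}(F_G)+1/\rho)$. Hence, for any probabilities $p_k$ and any $a>A^*(K,L)+1/\rho$, some scheme satisfies
\begin{equation}
\E[\Delta(\G)]+\E[\Lambda(\G)]\le La.\label{eq:budget}
\end{equation}

The first lemma says that where the leakage is small, the deficit grows quickly. It uses the entropy power inequality in the manner of Bergmans \cite{Ber}. If $s_i\ne g_1$, let $\s^i$ be the state obtained from $\s$ by multiplying its $i$th gain by $\gamma$. Define
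\[
\chi(y):=-\log\big(1-(1-1/\gamma)e^{-y}\big),\qquad y\ge0.
\]
This function is convex and decreasing, and
\begin{equation}
\chi(y)\ge e^{-y}/2,\qquad\chi(y)\ge-\log(y+1/\gamma).\label{eq:chi}
\end{equation}

\begin{lemma}\label{lem:epi}
There are numbers $\ell_i(\s)\ge0$ with $\sum_i\ell_i(\s)\le\Lambda(\s)$ such that, whenever $s_i\ne g_1$,
\[
I(\s^i)-I(\s)\le\gamma\ell_i(\s)\qquad\text{and}\qquad\chi(\ell_i(\s))\le\Delta(\s^i)-\Delta(\s)\le\log\gamma.
\]
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_L$ be the block outputs in state $\s$, let $U:=(W_{\cD(\s)},(Y_j)_{j\ne i})$, and set $\ell_i(\s):=\lim I(W;Y_i|U)/T$. The outputs are conditionally independent given $W$, so
\[
I(W;Y_i|U)\le I(W;Y_i|W_{\cD(\s)},Y_1,\ldots,Y_{i-1}).
\]
Summing over $i$ and using \eqref{eq:fano} gives $\sum_i\ell_i(\s)\le\lim I(W;Y_\s|W_{\cD(\s)})/T=\Lambda(\s)$.

Let $Y_i'$ be the output of block $i$ at gain $\gamma s_i$. Write $\ell:=\ell_i(\s)$ and $\ell':=\lim I(W;Y_i'|U)/T$. We may realize $Y_i/\sqrt{s_i}$ as $Y_i'/\sqrt{\gamma s_i}$ plus independent Gaussian noise of variance $(1-1/\gamma)/s_i$. The conditional entropy power inequality then reads $e^{\ell}\ge e^{\ell'}/\gamma+1-1/\gamma$. With $\cU:=\cB\setminus\cD(\s)$, \eqref{eq:fano} gives
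\[
0\le I(\s^i)-I(\s)\le h(\s,\cU)-h(\s^i,\cU)=\ell'-\ell\le\log\big(1+\gamma(e^\ell-1)\big)-\ell.
\]
The right side is at most $\gamma\ell$ by Bernoulli's inequality, and it equals $\log\gamma-\chi(\ell)$. Finally, $C(\s^i)-C(\s)=\log\gamma$.
\end{proof}

We shall run a fixed scheme on a family of gain distributions. Suppose that $F_k=F_k(\tau)$ depends smoothly on a parameter, and write $\bar f(\tau)$ for the mean of $f(\G)$. Differentiating one block at a time gives the Margulis--Russo formula
\begin{equation}
\bar f'(\tau)=\E\sum_i\omega(G_i)\big[f(\G^i)-f(\G)\big],\qquad\omega(g_{k+1}):=\frac{F_k'(\tau)}{p_{k+1}(\tau)},\quad\omega(g_1):=0.\label{eq:russo}
\end{equation}
For the additive gap in this section, the family is
\[
F_k(\tau)=1-(1-k/K)^\tau,\qquad\tau>0,
\]
and $Q_\tau$ denotes the resulting law of $\G$. It has three useful properties.
\begin{enumerate}
\item[(Q1)] If $\G\sim Q_\tau$ and $\V\sim Q_{\tau'}$ are independent, then $\G\vee\V\sim Q_{\tau+\tau'}$.
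\item[(Q2)] Each $G_i$ can be realized as a fixed function of an exponential variable $E_i$ of rate $\tau$, by quantizing $e^{-E_i}$ to $K$ equal cells.
\item[(Q3)] $Q_1$ is uniform. At $\tau=1$ the nonzero values of $\omega$ are $Kq\log(1/q)$ for $q=1/K,\ldots,(K-1)/K$, and $q(1-q)\le q\log(1/q)\le1/e$.
\end{enumerate}

\subsection{Dividing the Equivocation among the Messages}
We next need a graded measure of how far each message is from being decoded. It comes from splitting $h(\s)$ among the messages as evenly as the Slepian--Wolf constraints permit. This is Fujishige's lexicographically optimal base \cite{Fuj}, and property 1) below is his characterization of it. All four properties are proved in Appendix~\ref{app:share}.

\begin{lemma}\label{lem:share}
There are numbers $\lambda_b(\s)\in[0,1]$ with the following properties, in which $\nu\in[0,1]$ and $\Phi_\nu(\s):=\sum_bR_b(\lambda_b(\s)-\nu)^+$.
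\begin{enumerate}
\item[1)] $\sum_{b\in\cU}R_b\lambda_b(\s)\ge h(\s,\cU)$, with equality for $\cU=\cB$ and for $\cU=\{b:\lambda_b(\s)>\nu\}$.
\item[2)] $\lambda_b(\s)$ is nonincreasing in $\s$, and is zero if $b\in\cD(\s)$.
\item[3)] $(1-\nu)h(\s)-\nu\Lambda(\s)\le\Phi_\nu(\s)\le(1-\nu)h(\s)$.
\item[4)] If $\s\le\s'$ and $\s\le\s''$, then
\[
\Phi_\nu(\s)-\Phi_\nu(\s')-\Phi_\nu(\s'')+\Phi_\nu(\s'\vee\s'')\ge\sum_{b:\ \lambda_b(\s'),\lambda_b(\s'')\le\nu}R_b(\lambda_b(\s)-\nu)^+.
\]
\end{enumerate}
\end{lemma}

Suppose that the mean deficit is small at $\tau=1$ but has a large slope there. Being nonnegative, it must bend within a short distance $\delta$ to the left of $1$. The next lemma shows that such a bend forces the leakage to rise by a power of $1/\delta$. Its proof applies property 4) at all scales between $\delta$ and $1$, and is given in Appendix~\ref{app:cliff}.

\begin{lemma}[No graceful degradation]\label{lem:cliff}
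Suppose that $\bar\Delta(1)+\bar\Lambda(1)\le La$ with $a>0$. Put $S:=LK\log\gamma$ and $\beta:=\bar\Delta'(1)/S$. Then $0<\beta\le1$. If $\delta:=8La/(\beta S)\le1/2$ and $\bar\Lambda(1-\delta)\le LaZ$ for some $Z\ge1$, then
\begin{equation}
\beta^4\log\frac{\beta}{36\delta}\le16000\log\frac{8Z}{\beta}.\label{eq:cliff}
\end{equation}
\end{lemma}

\subsection{Two Asymptotic Regimes}
The following informal picture explains the function $\psi$; none of the proofs depends on it. Take widely separated gains, and use a superposition code in which each block leaves undecoded an interference $t$ times as strong as its noise. This costs $\log(1+t)$. A layer designed for one gain could carry an extra $\log(1+1/t)$ to any stronger block. An erasure code across the blocks recovers this surplus, except for a fraction of order $\sqrt{\log(2L)/L}$ held back against fluctuations in the number of stronger blocks. With about $K$ layers, the total loss is roughly
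\[
\log(1+t)+x\log(1+1/t),
\]
whose minimum, at $t=x$, is $\psi(x)$. With many gains and a short delay ($x\gg1$), the first term dominates and the loss is about $\log x$. With few gains and a long delay ($x\ll1$), the second dominates and the loss is about $x\log(1/x)$.

\subsection{Additive Gap}
As in \cite{YLST}, an upper bound on a worst-case gap is called its converse part, and a lower bound its forward part. Here the converse part is proved by constructing a code. The construction combines superposition coding with maximum distance separable (MDS) codes of several dimensions, as in priority encoding transmission \cite{PET}. Rates are counted with Tse's marginal utility functions \cite{Tse}, which are also the main tool of \cite{YLST}.

\begin{prop}[Additive gap, converse part]\label{prop:up}
Let $\epsilon:=\frac12\sqrt{\log(2L)/L}$, $\eta:=\sqrt{2/L}$ and $t:=(K-1)(\epsilon+\eta)$. Every distribution $F_G$ with $K$ possible gains satisfies
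\begin{equation}
A(F_G,L)\le\psi(t)+\eta\left(\log L+\tfrac12\right).\label{eq:up}
\end{equation}
\end{prop}

\begin{proof}
Let $n_k:=1/g_k$ and $u_k(z):=1/(n_k+z)$, with $n_K=\infty$ and $u_K=0$ if $g_K=0$. For $y>0$ and $n_{l+1}<\infty$, the bound $u_l(z)\le1/z$ gives
\begin{equation}
\int_{yn_{l+1}}^\infty(u_l-u_{l+1})\,dz\le\log(1+1/y).\label{eq:tail}
\end{equation}

\emph{Codebook generation.} Cut $(0,1)$ at those of the points $tn_k$ and $tLn_k$, $2\le k\le K$, that lie in it, and call the resulting intervals \emph{layers}. For a layer $J$, let $k(J)$ be the largest $k$ such that $k=1$ or $J$ lies above $tn_k$. For each block and each layer $J$, draw an independent Gaussian codebook whose power is the length of $J$. The index of a codeword consists of
\begin{itemize}
\item a \emph{local message} of rate $\int_Ju_{k(J)}$, and
\item for each $l\le K-1$ with $J\subseteq(tn_{l+1},tLn_{l+1})$, a \emph{symbol of type $l$} of rate $\int_J(u_l-u_{l+1})$. Any such $l$ satisfies $l<k(J)$.
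\end{itemize}
As usual, rates and powers are reduced by arbitrarily small amounts, which we suppress.

\emph{Encoding.} The symbols of type $l$ in one block form a \emph{packet}. By \eqref{eq:tail}, its rate $v_l$ is at most $\log(1+1/t)$. The $L$ packets of type $l$ are produced from one message of rate $d_lv_l$ by an MDS code of length $L$ and dimension $d_l:=\lceil L(F_l-\epsilon)^+\rceil$. Reed--Solomon codes will do when $T$ is large. Each block transmits the sum of its selected codewords.

\emph{Decoding.} Suppose that a block has gain $g_j$ and that its packets of types $1,\ldots,j-1$ are known. In a layer $J=(z',z'')$ with $k(J)\ge j$, the unknown part of the index has rate at most
\[
\int_J\Big[u_{k(J)}+\sum_{l=j}^{k(J)-1}(u_l-u_{l+1})\Big]=\int_Ju_j=\log\Big(1+\frac{z''-z'}{n_j+z'}\Big).
\]
All these layers can therefore be decoded successively from the top, with the lower layers treated as noise. This yields their local messages, whose total rate we call $m_j$, and the packets of types $j,\ldots,K-1$ of the block.

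Call a state \emph{good} if, for every $l\le K-1$, at least $d_l$ blocks have gain at least $g_l$. In a good state the receiver handles the gains in the order $g_1,g_2,\ldots$. Once the blocks of gain at least $g_l$ are decoded, the MDS code reveals every packet of type $l$, and the blocks of gain $g_{l+1}$ can be decoded in turn. Thus all MDS-coded messages are recovered, together with local rate $m_j$ in each block of gain $g_j$.

In any other state, blocks of gain $g_1$ still need no help. A block of gain $g_j>0$, $j\ge2$, still decodes all layers above $tLn_j$, since they contain no symbol of type less than $j$. It loses local rate at most $\int_{tn_j}^{tLn_j}u_j\le\log L$. A block of gain zero has $m_j=0$ and loses nothing.

\emph{Performance analysis.} By the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Mas}, an empirical distribution function of $L$ samples deviates somewhere by more than $\epsilon$ with probability at most $2e^{-2L\epsilon^2}=\eta$. So the state fails to be good with probability at most $\eta$, and the expected rate is at least
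\begin{align}
&\sum_jp_jm_j-\eta\log L+\sum_l(F_l-\epsilon-\eta)v_l\notag\\
&\qquad\ge\sum_jp_j\Big(m_j+\sum_{l\ge j}v_l\Big)-t\log(1+1/t)-\eta\log L.\label{eq:rate}
\end{align}
For $g_j>0$, compare $m_j+\sum_{l\ge j}v_l$ with $\log(1+g_j)=\int_0^1u_j$. The layers with $k(J)<j$ lie below $tn_j$ and contribute at most $\log(1+t)$ to the integral. On every other layer $u_j=u_{k(J)}+\sum_{l=j}^{k(J)-1}(u_l-u_{l+1})$, and the $l$th term is counted in $v_l$ unless the layer lies above $tLn_{l+1}$. By \eqref{eq:tail},
\[
m_j+\sum_{l\ge j}v_l\ge\log(1+g_j)-\log(1+t)-\frac{K-1}{tL}.
\]
This is trivially true for $g_j=0$ as well. Substituting it into \eqref{eq:rate} and using $(K-1)/(tL)\le1/(\eta L)=\eta/2$ proves \eqref{eq:up}.
\end{proof}

We give two lower bounds. The first is effective when $K$ is large relative to $\sqrt L$.

\begin{prop}[Additive gap, forward part for many gains]\label{prop:many}
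For all $K\ge2$ and $L\ge1$, the number $a=A^*(K,L)$ satisfies
\begin{equation}
(K-1)e^{-aK/(K-1)}\le30\sqrt L\,\min\{1/2,\sqrt a\}.\label{eq:many}
\end{equation}
In particular, $A^*(K,L)>0$.
\end{prop}

\begin{proof}
By continuity it suffices to treat $a>A^*(K,L)$. Take $\gamma=e$, the uniform law $Q_1$, a large $\rho$, and a scheme satisfying \eqref{eq:budget}. Let $f:=1-e^{-\Delta/L}$. Since $0\le f\le\min\{1,\Delta/L\}$, its variance is at most $\min\{1/4,a\}$. By (Q2) and the Cauchy--Schwarz inequality,
\begin{equation}
\bar f'(1)=\mathrm{Cov}\Big(f(\G),\sum_i(1-E_i)\Big)\le\sqrt L\,\min\{1/2,\sqrt a\}.\label{eq:cov}
\end{equation}

In the other direction, Lemma~\ref{lem:epi}, \eqref{eq:chi} and the inequality $1-e^{-y}\ge y/2$ on $[0,1]$ give
\[
f(\s^i)-f(\s)\ge\frac1{4L}e^{-\Delta(\s)/L-\ell_i(\s)}.
\]
Let $\iota$ be a uniform block index independent of $\G$, and let $N:=\Delta(\G)/L+\ell_\iota(\G)$. Then $N\ge0$, $\E N\le a$, and \eqref{eq:russo} gives $\bar f'(1)\ge\frac14\E[\omega(G_\iota)e^{-N}]$. Condition on the event $G_\iota\ne g_1$, which has probability $(K-1)/K$. The conditional mean of $N$ is at most $aK/(K-1)$. By (Q3) and $K!\ge K^Ke^{1-K}$, that of $\log\omega(G_\iota)$ is at least
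\[
\log K+\frac2{K-1}\sum_{k=1}^{K-1}\log\frac kK\ge\log K-2.
\]
Jensen's inequality now yields $\bar f'(1)\ge(K-1)e^{-aK/(K-1)}/(4e^2)$. Together with \eqref{eq:cov} and $4e^2<30$, this proves \eqref{eq:many}.
\end{proof}

The second bound supplies the logarithmic factors.

\begin{prop}[Additive gap, forward part for few gains]\label{prop:few}
There are absolute constants $c>0$ and $L_0$ such that, for $L\ge L_0$ and $2\le K\le L$,
\[
A^*(K,L)\ge c\min\{\psi(x),\log\log L\}.
\]
\end{prop}

\begin{proof}
Throughout, $L$ exceeds a sufficiently large absolute constant, and implied constants are absolute. Put
\[
a:=A^*(K,L)+2L^{-2},\qquad\rho:=L^2,\qquad\gamma:=e+1/a\le L^2,
\]
and take a scheme satisfying \eqref{eq:budget} under $Q_1$. Since $\psi(x)\ge\psi(L^{-1/2})\ge L^{-1/2}$, it suffices to prove the bound with $a$ in place of $A^*(K,L)$. We may therefore assume that $a\le\frac1{16}\log\log L$, and must show that $\psi(x)=O(a)$. Let $S$, $\beta$ and $\delta$ be as in Lemma~\ref{lem:cliff}.

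\emph{Step 1: a lower bound on $\beta$.} Let $\iota$ be a uniform block index. By (Q3), $\E[\omega(G_\iota)]\ge(K^2-1)/(6K)\ge K/8$ and $\E[\omega(G_\iota)\ell_\iota(\G)]\le Ka/e$. Apply \eqref{eq:russo}, Lemma~\ref{lem:epi}, and Jensen's inequality with weights $\omega$. Since $8/e<3$,
\[
\beta\ge\frac{\E[\omega(G_\iota)\chi(\ell_\iota(\G))]}{K\log\gamma}\ge\frac{\chi(3a)}{8\log\gamma}.
\]
If $a\le1/100$, then \eqref{eq:chi} gives $\chi(3a)\ge\log(1/(4a))\ge\frac12\log\gamma$. Otherwise $\log\gamma<5$ and $\chi(3a)\ge e^{-3a}/2$. In both cases
\begin{equation}
\beta\ge e^{-3a}/80\ge(\log L)^{-3/16}/80.\label{eq:beta}
\end{equation}

\emph{Step 2: a lower bound on $\delta$.} Put $\delta_0:=\sqrt{(\log L)/L}\le1/2$. We claim that
\begin{equation}
\delta\ge\beta^4\delta_0/480000.\label{eq:delta}
\end{equation}
We may assume that $\kappa:=\delta_0/\delta>1$. In the representation (Q2), the likelihood ratio of rate $1-\delta$ against rate $1$ is $\cL=\prod_i(1-\delta)e^{\delta E_i}$. Under rate $1$,
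\[
\E[\cL^\kappa]=\left[\frac{(1-\delta)^\kappa}{1-\delta_0}\right]^L\le e^{L\delta_0^2}=L.
\]
Also $\Lambda(\s)\le C(\s)\le L\log(2\rho\gamma^{K-1})\le L^3$ in every state. By H\"older's inequality and $a\ge L^{-2}$,
\[
\bar\Lambda(1-\delta)=\E[\cL\,\Lambda(\G)]\le L^{1/\kappa}(L^3)^{1/\kappa}(La)^{1-1/\kappa}\le La\cdot L^{5/\kappa}.
\]
Lemma~\ref{lem:cliff} with $Z=L^{5/\kappa}$ gives
\[
\beta^4\log\frac\beta{36\delta_0}\le16000\log\frac8\beta+\frac{80000}\kappa\log L.
\]
By \eqref{eq:beta}, $\log(8/\beta)=O(\log\log L)$, whereas $\beta^4\log L\ge80^{-4}(\log L)^{1/4}$. Hence the left side is at least $\frac13\beta^4\log L$, and the first term on the right is at most $\frac16\beta^4\log L$. This proves \eqref{eq:delta}.

\emph{Step 3: solving for $a$.} We have $a=\beta\delta K(\log\gamma)/8$ and $K\delta_0\ge x/2$. So \eqref{eq:beta} and \eqref{eq:delta} give
\[
x=O\big(ae^{15a}/\log\gamma\big).
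\]
If $a\ge1$, then $\psi(x)\le1+\log(1+x)=O(a)$. If $a<1$, put $y:=a/\log\gamma$, so that $x=O(y)$ and, by concavity, $\psi(x)=O(\psi(y))$. Since $1+1/y\le\gamma^2$, we have $\psi(y)\le y(1+2\log\gamma)\le3a$. Thus $\psi(x)=O(a)$ in both cases.
\end{proof}

\begin{proof}[Proof of \eqref{eq:order} and \eqref{eq:add}]
In Proposition~\ref{prop:up} we have $t\le2.2x$. The last term of \eqref{eq:up} is at most $1.4$, and it is also at most $3\eta\log(1+\sqrt L)\le5\psi(L^{-1/2})\le5\psi(x)$. Hence $A^*(K,L)\le8\psi(x)$ and $A^*(K,L)\le\log(1+2.2x)+2.4\le\log(1+x)+4$.

Next put $y:=\log((K-1)/(15\sqrt L))\le\log K$. Proposition~\ref{prop:many} gives $A^*(K,L)\ge(1-1/K)y^+\ge y^+-1/e$. On the other hand, $\log(1+K/\sqrt L)\le\log(1+30e^y)\le y^++\log31$. This completes the proof of \eqref{eq:add}.

For the lower bound in \eqref{eq:order}, enlarge $L_0$ if necessary and consider three cases.

Case 1: $L\ge L_0$ and $x\le(\log L)^2$. Then $K\le L$ and $\psi(x)\le3\log\log L$, so Proposition~\ref{prop:few} applies.

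Case 2: $L\ge L_0$ and $x>(\log L)^2$. Then $K/\sqrt L\ge\sqrt x$, and \eqref{eq:add} gives $A^*(K,L)\ge\frac12\log x-4\ge\psi(x)/4$.

Case 3: $L<L_0$. Since $\psi(x)\le1+\log(1+K)$, \eqref{eq:add} gives $A^*(K,L)\ge\psi(x)/2$ for all but finitely many such pairs $(K,L)$. For the remaining pairs, $A^*(K,L)>0$ by Proposition~\ref{prop:many}.
\end{proof}

\subsection{Multiplicative Gap}
The converse part $M^*(K,L)\le K$ follows from \cite{YLST}. It can also be seen directly: sending a separate message of rate $\log(1+g_k)$ in each block gives $C_{exp}(F_G,L)\ge p_k\log(1+g_k)$, and one sums over $k$. It remains to show that coding across blocks cannot improve on this factor.

\begin{prop}[Multiplicative gap, forward part]\label{prop:mult}
Take the gains \eqref{eq:geo} with $p_k=\gamma^{k-K}$ for $k<K$, and give the remaining probability to $g_K$. Then
\begin{equation}
C_{exp}(F_G,L)\le\rho\left(1+\frac{2KL}{\gamma-1}\right).\label{eq:low}
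\end{equation}
\end{prop}

\begin{proof}
Note that $p_kg_k=\rho$ for $k<K$, that $1-p_K\le1/(\gamma-1)$, and that $\E G\le K\rho$. Fix a scheme. By \eqref{eq:chain}, $r(\s)\le I(\s)\le\sum_is_iP_i$. Call a block \emph{raised} if its gain is not $g_K$.

If at least two blocks are raised, then for every $i$ some block other than $i$ is raised. By independence, such states contribute to $\E[r(\G)]$ at most
\begin{equation}
\sum_iP_i\,\E[G]\,L(1-p_K)\le KL^2\rho/(\gamma-1).\label{eq:two}
\end{equation}

Let $\s_{i,k}$ be the state with gain $g_k$ in block $i$ and $g_K$ elsewhere, and write $\ell_{i,k}:=\ell_i(\s_{i,k})$. For $k<K$, Lemma~\ref{lem:epi} gives
\[
r(\s_{i,k})\le I(\s_{i,k})-\ell_{i,k}\le I(\s_{i,k+1})+\gamma\ell_{i,k+1}-\ell_{i,k}\le Lg_{k+1}+\gamma\ell_{i,k+1}-\ell_{i,k}.
\]
This state has probability at most $\gamma^{k-K}$. After multiplication by $\gamma^{k-K}$, the last two terms telescope in $k$. So the states with exactly one raised block contribute at most
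\begin{equation}
KL^2\rho/\gamma+\sum_i\ell_{i,K}.\label{eq:one}
\end{equation}
Finally, the state with no raised block equals $\s_{i,K}$ for every $i$, and in it $r=I-\Lambda\le L\rho-\sum_i\ell_{i,K}$. Adding this to \eqref{eq:two} and \eqref{eq:one} and dividing by $L$ proves \eqref{eq:low}.
\end{proof}

For this distribution, $C_{erg}(F_G)/\rho\to K-1+p_K$ as $\rho\to0$. Letting first $\rho\to0$ and then $\gamma\to\infty$ gives $M^*(K,L)\ge K$. This proves \eqref{eq:mult}, and with it Theorem~\ref{thm:main}.

\section{A Fixed Number of Power Gains}\label{sec:fixed}
For fixed $K$, Theorem~\ref{thm:main} says that the worst-case additive loss decays as $(\log L)^{3/2}/\sqrt L$. A different choice of probabilities locates the leading constant.

\begin{theorem}\label{thm:fixed}
For every fixed $K\ge2$, as $L\to\infty$,
\[
\frac{K-1}6-o(1)\le\frac{\sqrt L}{(\log L)^{3/2}}\,A^*(K,L)\le\frac{K-1}4+o(1).
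\]
\end{theorem}

\begin{proof}
Let $\delta_0:=\sqrt{(\log L)/L}$. In Proposition~\ref{prop:up}, $t\sim(K-1)\delta_0/2$ and $\psi(t)\sim\frac12t\log L$, while the last term of \eqref{eq:up} is of smaller order. This is the upper bound.

For the lower bound take $\rho=\gamma=L$ and $a:=A^*(K,L)+2/L$, so that $a\le L^{-1/2+o(1)}$. Let $p_k=1/\log L$ for $1<k<K$, and split the remaining probability equally between $g_1$ and $g_K$. Take a scheme satisfying \eqref{eq:budget}.

We perturb this distribution by moving probability $\theta$ from $g_1$ to $g_K$. Write $\Pr_\theta$, $\E_\theta$ and $\bar\Delta(\theta)$ for probabilities and means under the perturbed law. Each $F_k$, $k<K$, decreases by $\theta$. So \eqref{eq:russo} and Lemma~\ref{lem:epi} give
\begin{equation}
-\bar\Delta'(\theta)\ge\E_\theta\sum_iw(G_i)\chi(\ell_i(\G)),\label{eq:slope}
\end{equation}
where $w(g_1):=0$ and $w(g_k):=1/p_k(\theta)$ for $k\ge2$.

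Fix $y\in(0,1)$ and $0<\zeta<(1-y^2)/8$, and let $\theta=y\delta_0/2$. Under $\Pr_\theta$, the log-likelihood ratio of $\Pr_\theta$ against $\Pr_0$ has mean $(2+o(1))L\theta^2=(y^2/2+o(1))\log L$ and variance $O(\log L)$. By Chebyshev's inequality, the likelihood ratio exceeds $L^{y^2/2+\zeta}$ with probability $o(1)$. Markov's inequality under $\Pr_0$ then gives
\[
\Pr\nolimits_\theta\left(\Lambda(\G)>L^{(1+y^2)/2+2\zeta}\right)\le o(1)+L^{y^2/2+\zeta}\,\frac{La}{L^{(1+y^2)/2+2\zeta}}=o(1).
\]
Outside this event, all but at most $L^{1-\zeta}$ blocks have $\ell_i(\G)\le L^{-(1-y^2)/2+3\zeta}$. By \eqref{eq:chi}, for large $L$ each of these blocks has
\[
\chi(\ell_i(\G))\ge\big((1-y^2)/2-4\zeta\big)\log L.
\]
The weights $w(G_i)$ are independent, have mean $K-1$, and are $O(\log L)$. Hence $L^{-1}\sum_iw(G_i)\to K-1$ in probability, and the exceptional blocks carry total weight $o(L)$. Substituting into \eqref{eq:slope} and letting $\zeta\to0$, we obtain
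\[
\liminf_{L\to\infty}\frac{-\bar\Delta'(y\delta_0/2)}{L\log L}\ge(K-1)\frac{1-y^2}2.
\]
Since $\bar\Delta\ge0$ and $-\bar\Delta'\ge0$, Fatou's lemma gives
\[
La\ge\bar\Delta(0)\ge\frac{\delta_0}2\int_0^1-\bar\Delta'(y\delta_0/2)\,dy\ge\left(\frac{K-1}6-o(1)\right)\delta_0L\log L,
\]
which is the lower bound.
\end{proof}

\section{Concluding Remarks}\label{sec:con}
The worst-case cost of a deadline can be determined to a large extent without a formula for the expected capacity. With $K$ gains and $L$ blocks, the multiplicative loss is exactly $K$, and the additive loss is of order $\psi(K\sqrt{\log(2L)/L})$. Superposition within blocks and MDS coding across them attain this order for every $K$ and $L$.

Two gaps remain in the additive bounds. For fixed $K$, the constants in Theorem~\ref{thm:fixed} do not meet. For $K\ge\sqrt L$, the two sides of \eqref{eq:add} differ by $\frac12\log\log(2L)+O(1)$. A sharper form of Lemma~\ref{lem:cliff} would be a natural way to attack both. It would also be interesting to know whether the argument behind that lemma can be adapted to the source-channel problem of \cite{KOP}, where the receiver estimates the source instead of decoding a known part of it.

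\appendix
\section{Proof of Lemma~\ref{lem:share}}\label{app:share}
Fix $\s$. Consider the vectors $\lambda$ with $\sum_{b\in\cU}R_b\lambda_b\ge h(\s,\cU)$ for all $\cU$ and with equality for $\cU=\cB$. One such vector is obtained by ordering $\cB$ and taking $R_b\lambda_b=\lim H(W_b|Y_\s,(W_{b'})_{b'<b})/T$. Every such vector satisfies
\[
0\le R_b\lambda_b\le h(\s,\cB)-h(\s,\cB\setminus\{b\})\le R_b.
\]
Let $\lambda(\s)$ be the one minimizing $\sum_bR_b\lambda_b^2$.

\emph{Property 1).} Call $\cU$ \emph{tight} if its constraint holds with equality. By \eqref{eq:super}, unions and intersections of tight sets are tight. If $\lambda_b>\lambda_{b'}$, some tight set contains $b$ but not $b'$. Otherwise we could move a small amount from $R_b\lambda_b$ to $R_{b'}\lambda_{b'}$ and lower the objective. Hence $\{b:\lambda_b>\nu\}$ is a union of intersections of tight sets, and is tight.

\emph{Property 2).} By \eqref{eq:fano}, $\sum_{b\notin\cD(\s)}R_b\lambda_b(\s)\ge h(\s)$, so $\lambda_b(\s)=0$ on $\cD(\s)$. Now let $\s\le\s'$, $\cU:=\{b:\lambda_b(\s)>\nu\}$ and $\cU':=\{b:\lambda_b(\s')>\nu\}$. Applying property 1) to the four terms of \eqref{eq:super} and cancelling gives
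\[
\sum_{b\in\cU'\setminus\cU}R_b\lambda_b(\s')\le\sum_{b\in\cU'\setminus\cU}R_b\lambda_b(\s).
\]
On $\cU'\setminus\cU$ we have $\lambda_b(\s')>\nu\ge\lambda_b(\s)$, so this set is empty. As $\nu$ is arbitrary, $\lambda_b(\s')\le\lambda_b(\s)$ for all $b$.

\emph{Property 3).} The upper bound holds because $(\lambda-\nu)^+\le(1-\nu)\lambda$ on $[0,1]$. For the lower bound,
\[
\Phi_\nu(\s)\ge\sum_{b\notin\cD(\s)}R_b(\lambda_b(\s)-\nu)=h(\s)-\nu\big(h(\s)+\Lambda(\s)\big).
\]

\emph{Property 4).} Let $\cU':=\{b:\lambda_b(\s')>\nu\}$ and $\cU'':=\{b:\lambda_b(\s'')>\nu\}$. By property 1), \eqref{eq:super} and $\s\le\s'\wedge\s''$,
\begin{align*}
\Phi_\nu(\s')+\Phi_\nu(\s'')&=h(\s',\cU')-\nu R(\cU')+h(\s'',\cU'')-\nu R(\cU'')\\
&\le h(\s,\cU'\cup\cU'')-\nu R(\cU'\cup\cU'')\\
&\qquad+h(\s'\vee\s'',\cU'\cap\cU'')-\nu R(\cU'\cap\cU'')\\
&\le\sum_{b\in\cU'\cup\cU''}R_b(\lambda_b(\s)-\nu)^++\Phi_\nu(\s'\vee\s'').
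\end{align*}
Rearranging gives the claim.

\section{Proof of Lemma~\ref{lem:cliff}}\label{app:cliff}
We begin with some facts about means under $Q_\tau$. By (Q1) and property 4) of Lemma~\ref{lem:share}, each $\bar\Phi_\nu$ has nonnegative second differences. It is smooth, and hence convex. In particular $\bar h=\bar\Phi_0$ is convex. The derivative
\[
\bar C'(\tau)=L\log\gamma\sum_{k=1}^{K-1}(k/K)^\tau\log(K/k)
\]
decreases in $\tau$ and is at most $S$ for $\tau\ge1/2$. By \eqref{eq:russo} and Lemma~\ref{lem:epi}, $\bar\Delta'=\bar C'+\bar h'>0$. By property 2), $0\le\Phi_\nu(\s)-\Phi_\nu(\s')\le h(\s)-h(\s')$ for $\s\le\s'$. Therefore
\begin{equation}
0\le-\bar\Phi_\nu'(\tau)\le-\bar h'(\tau)\le S\qquad(\tau\ge1/2).\label{eq:S}
\end{equation}
With $\sigma:=-\bar h'(1)$ we have $\bar C'(1)=\sigma+\beta S$, so $0<\beta\le1$. Recall that $La=\beta\delta S/8$, and define
\[
\mu:=\frac\beta{8Z},\qquad\Psi(\s):=\int_\mu^1\Phi_\nu(\s)\frac{d\nu}\nu.
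\]
The function $\bar\Psi$ is convex, and by \eqref{eq:S}
\begin{equation}
\bar\Psi'(1)-\bar\Psi'(1/2)\le S\log(1/\mu).\label{eq:total}
\end{equation}
We shall show that
\begin{equation}
\bar\Psi'(1-d)-\bar\Psi'(1-3d)\ge\frac{\beta^4S}{13824}\qquad\text{whenever}\quad\frac{6\delta}\beta\le d\le\frac16.\label{eq:scale}
\end{equation}
This suffices. Indeed, at least $\log_3(\beta/(36\delta))$ of the values $d=3^{-j}/6$, $j\ge0$, are admissible, and their intervals $(1-3d,1-d)$ are disjoint. Summing \eqref{eq:scale} over them and comparing with \eqref{eq:total} gives \eqref{eq:cliff}, because $13824\log3<16000$. Fix an admissible $d$.

\emph{Step 1: $\bar\Phi_\mu$ is steep to the left of $1-\delta$.} Since $\bar\Delta(1)-\bar\Delta(1-\delta)\le La$ and $\bar C'$ decreases,
\[
\delta(\sigma+\beta S)-La\le\bar h(1-\delta)-\bar h(1)\le\delta S.
\]
Property 3) then gives
\[
\bar\Phi_\mu(1-\delta)-\bar\Phi_\mu(1)\ge\delta(\sigma+\beta S)-La-\mu\delta S-\mu LaZ\ge\delta(\sigma+\beta S/2),
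\]
because each of the three subtracted terms is at most $\beta\delta S/8$. By convexity and $d\ge\delta$,
\begin{equation}
\bar\Phi_\mu(1-3d)-\bar\Phi_\mu(1-2d)\ge d(\sigma+\beta S/2).\label{eq:steep}
\end{equation}

\emph{Step 2: independent improvements of the state help the same messages.} Let $m:=\lceil12/\beta\rceil$. Take independent states $\G\sim Q_{1-3d}$ and $\V_1,\ldots,\V_m\sim Q_d$, and put
\[
\xi_{b,j}:=(\lambda_b(\G)-\mu)^+-(\lambda_b(\G\vee\V_j)-\mu)^+\ge0,\qquad\xi_b:=\min(\xi_{b,1},\xi_{b,2}).
\]
By \eqref{eq:steep}, $\E\sum_bR_b\xi_{b,j}\ge d(\sigma+\beta S/2)$ for each $j$. By property 2), $\max_j\xi_{b,j}\le\lambda_b(\G)-\lambda_b(\G\vee\V_1\vee\cdots\vee\V_m)$. As $-\bar h'$ is at most $S$ on $[1/2,1]$ and at most $\sigma$ beyond $1$,
\[
\E\sum_bR_b\max_j\xi_{b,j}\le\bar h(1-3d)-\bar h(1+(m-3)d)\le3dS+md\sigma.
\]
Nonnegative numbers satisfy $\sum_jy_j-\max_jy_j\le\sum_{j<l}\min(y_j,y_l)$. By symmetry among the $\V_j$, it follows that
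\[
\binom m2\E\sum_bR_b\xi_b\ge\frac{m\beta Sd}2-3Sd\ge\frac{m\beta Sd}4.
\]
Since $m-1\le12/\beta$, we obtain
\begin{equation}
\E\sum_bR_b\xi_b\ge\beta^2Sd/24.\label{eq:common}
\end{equation}

\emph{Step 3: much of this help goes to messages of small total equivocation.} The state $\G^*:=\G\vee\V_1\vee\V_2\vee\V_3$ has law $Q_1$. Write $\cD^*:=\cD(\G^*)$. Since $\xi_b\le1-\lambda_b(\G^*)$, properties 1) and 2) give
\[
\sum_{b\notin\cD^*}R_b\xi_b\le R(\cB\setminus\cD^*)-h(\G^*)=\Lambda(\G^*).
\]
The right side has mean at most $La\le\beta^2Sd/48$. So \eqref{eq:common} implies $\E\sum_{b\in\cD^*}R_b\xi_b\ge\beta^2Sd/48$. Moreover, $\lambda_b(\G^*)=0$ on $\cD^*$, so
\[
\E\sum_{b\in\cD^*}R_b\lambda_b(\G)\le\E[h(\G)-h(\G^*)]\le3dS.
\]
By the Cauchy--Schwarz inequality, with $0/0:=0$,
\begin{equation}
\E\sum_bR_b\frac{\xi_b^2}{\lambda_b(\G)}\ge\frac{(\beta^2Sd/48)^2}{3dS}=\frac{\beta^4Sd}{6912}.\label{eq:cs}
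\end{equation}

\emph{Step 4: $\bar\Psi$ bends at scale $d$.} Apply property 4) to $\G$, $\G\vee\V_1$ and $\G\vee\V_2$, and integrate against $d\nu/\nu$ over $[\mu,1]$. If $\xi_b>0$, then
\[
\max\{\mu,\lambda_b(\G\vee\V_1),\lambda_b(\G\vee\V_2)\}=\lambda_b(\G)-\xi_b,
\]
so message $b$ contributes
\[
R_b\int_{\lambda_b(\G)-\xi_b}^{\lambda_b(\G)}(\lambda_b(\G)-\nu)\frac{d\nu}\nu\ge\frac{R_b\xi_b^2}{2\lambda_b(\G)}.
\]
Taking expectations and using \eqref{eq:cs},
\[
\bar\Psi(1-3d)-2\bar\Psi(1-2d)+\bar\Psi(1-d)\ge\frac{\beta^4Sd}{13824}.
\]
By convexity the left side is at most $d\,[\bar\Psi'(1-d)-\bar\Psi'(1-3d)]$. This proves \eqref{eq:scale}, and hence the lemma.

\begin{thebibliography}{99}

\bibitem{Cov} T.~M.~Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, 1972.

\bibitem{SS} S.~Shamai (Shitz) and A.~Steiner, ``A broadcast approach for a single-user slowly fading MIMO channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

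\bibitem{EGL} M.~Effros, A.~Goldsmith, and Y.~Liang, ``Capacity definitions for general channels with receiver side information,'' arXiv:0804.4239, 2008.

\bibitem{Ber} P.~P.~Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{WY} P.~A.~Whiting and E.~M.~Yeh, ``Broadcasting over uncertain channels with decoding delay constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~904--921, 2006.

\bibitem{CSS} K.~M.~Cohen, A.~Steiner, and S.~Shamai (Shitz), ``On the broadcast approach over parallel MIMO two-state fading channel,'' in \emph{Proc. Int. Zurich Seminar on Information and Communication}, pp.~134--138, 2020.

\bibitem{TSS} A.~Tajer, A.~Steiner, and S.~Shamai (Shitz), ``The broadcast approach in communication networks,'' arXiv:2101.07173, 2021.

\bibitem{YLST} J.~W.~Yoo, T.~Liu, S.~Shamai (Shitz), and C.~Tian, ``Worst-case expected-capacity loss of slow-fading channels,'' arXiv:1208.4790, 2012.

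\bibitem{KOP} Y.~Kochman, O.~Ordentlich, and Y.~Polyanskiy, ``A lower bound on the expected distortion of joint source-channel coding,'' arXiv:1902.07979, 2019.

\bibitem{RP} H.~Roozbehani and Y.~Polyanskiy, ``Low density majority codes and the problem of graceful degradation,'' arXiv:1911.12263, 2019.

\bibitem{Fuj} S.~Fujishige, ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' \emph{Math. Oper. Res.}, vol.~5, no.~2, 1980.

\bibitem{PET} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.

\bibitem{Tse} D.~N.~C.~Tse, ``Optimal power allocation over parallel Gaussian broadcast channels,'' technical report, University of California, Berkeley, 1999.

\bibitem{Mas} P.~Massart, ``The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality,'' \emph{Ann. Probab.}, vol.~18, no.~3, 1990.

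\end{thebibliography}

\end{document}
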